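\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\0}{\mathbf 0}
\newcommand{\n}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wgt}{\mathrm{Wgt}}
\newcommand{\switch}{\mathrm{Switch}}
\newcommand{\coarse}{\mathrm{Coarse}}
\newcommand{\gap}{\mathrm{Gap}}
\newcommand{\thin}{\mathrm{Thin}}

\begin{document}
\title[Exact asymptotics of geodesic switches]{Exact asymptotics of geodesic switches in dynamical Brownian last passage percolation}
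\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Brownian last passage percolation in which the noise on each unit interval is resampled at rate one. Bhatia proved that, away from its endpoints, the geodesic from $(0,0)$ to $(n,n)$ undergoes at most $n^{5/3+o(1)}$ coarse-grained changes (``switches'') per unit time in expectation, and predicted that the exponent is sharp. We confirm this prediction, and remove both the loss in the exponent and the restriction to the bulk. More precisely, the number of switches during $[0,t]$, divided by $n^{5/3}$, converges in $L^1$ to $ct$. The constant $c\in(0,\infty)$ is the product of a microscopic factor, defined through a Bessel process, and an intensity of near-ties in the directed landscape.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In last passage percolation (LPP), directed paths in the plane collect weight from an independent noise, and a heaviest path between two points is called a geodesic. In the Kardar--Parisi--Zhang class, a geodesic of length $n$ wanders by $n^{2/3}$ and its weight fluctuates by $n^{1/3}$. For Brownian LPP (BLPP), the whole field of passage times converges on these scales to the directed landscape \cite{DOV22}.

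Geodesics are very sensitive to changes in the noise. Ganguly and Hammond \cite{GH24} showed that, under Ornstein--Uhlenbeck dynamics, a BLPP geodesic loses its overlap with its initial position at time $n^{-1/3+o(1)}$. Bhatia \cite{B25} introduced a resampling dynamics for BLPP and counted all the changes that the geodesic undergoes as time runs. By \cite[Theorem 1]{B25}, the expected number of these \emph{switches} in the bulk is at most $n^{5/3+\varepsilon}$ per unit time, and the exponent $5/3$ is predicted there to be optimal. This bound was used to estimate the region swept by geodesics and the dimension of the set of times with a bi-infinite geodesic. Both applications have since been improved in \cite{B26}, by a method that avoids counting switches. For the switch count itself, we know of no improvement of the upper bound and of no matching lower bound.

This paper finds the first-order asymptotics of the switch count, both in expectation and as a law of large numbers.

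\subsection{Dynamical BLPP}
Let $W_m$, $m\in\ZZ$, be independent two-sided standard Brownian motions. A staircase $\pi$ from $(x,m)$ to $(y,m')$ is given by numbers $x=\pi(m-1)\le\pi(m)\le\dots\le\pi(m')=y$. It runs along row $k$ from $\pi(k-1)$ to $\pi(k)$, and consecutive runs are joined by vertical steps. Its weight is
\[
\wgt(\pi)=\sum_{k=m}^{m'}\bigl(W_k(\pi(k))-W_k(\pi(k-1))\bigr).
\]
The maximal weight is the passage time, and a maximiser is a geodesic. For fixed endpoints the geodesic is a.s.\ unique \cite[Lemma B.1]{Ham19}. We write $\Gamma$ for the geodesic from $\0=(0,0)$ to $\n=(n,n)$.

The \emph{block} $b=(i,m)\in\ZZ^2$ carries the increments of $W_m$ on $[i,i+1]$, and $\omega$ denotes the collection of all blocks. In the dynamics of \cite{B25}, each block is replaced by a fresh sample at rate one, independently of the others. This gives a stationary reversible process $\omega_t$ with geodesics $\Gamma_t$. For $\cU\subseteq\RR^2$, let $\coarse(\cU)$ be the set of $(i,m)$ for which the cell $[i,i+1]\times\{m\}$ meets $\cU$. The number of switches in $\cU$ is the following sum over update times:
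\[
\switch_\0^{\n,[0,t]}(\cU)=\sum_{r\in[0,t]}\bigl|\coarse(\cU\cap\Gamma_r)\setminus\coarse(\cU\cap\Gamma_{r^-})\bigr|.
\]

\subsection{Main results}
For $0\le\beta<\beta'\le1$, let $\cU_n(\beta,\beta')=\RR\times([\beta n,\beta'n]\cap\ZZ)$. The choice $(\beta,\beta')=(0,1)$ counts all switches.

\begin{theorem}\label{thm:mean}
There are a constant $\kappa\in(0,\infty)$ and a strictly positive integrable function $\sigma$ on $(0,1)$ such that, for all $0\le\beta<\beta'\le1$,
\[
\EE\,\switch_\0^{\n,[0,t]}(\cU_n(\beta,\beta'))=(c(\beta,\beta')+o(1))\,n^{5/3}t,\qquad c(\beta,\beta')=4\kappa\int_\beta^{\beta'}(\sigma(s)+\sigma(1-s))\,ds,
\]
as $n\to\infty$, uniformly in $t>0$.
\end{theorem}

\begin{theorem}\label{thm:lln}
For fixed $t>0$ and $0\le\beta<\beta'\le1$, we have $n^{-5/3}\,\switch_\0^{\n,[0,t]}(\cU_n(\beta,\beta'))\to c(\beta,\beta')\,t$ in $L^1$.
\end{theorem}

We obtain no rate of convergence, and we do not prove a law of large numbers on time intervals that shrink polynomially in $n$.

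We now define $\kappa$. Take, independently, a uniform $z\in[0,1]$, two-sided standard Brownian motions $\mathsf B,W$, and a two-sided three-dimensional Bessel process $\mathsf R$ with $\mathsf R(0)=0$. Put
\begin{equation}\label{eq:M}
\mathsf M=\max_{x\le y}\Bigl\{\frac{\mathsf B(x)-\mathsf B(y)-\mathsf R(x-z)-\mathsf R(y-z)}{\sqrt2}+W(y)-W(x)-(y-x)\Bigr\}.
\end{equation}
Let $\mathsf M^i$ be the same maximum after resampling the increments of $W$ on $[i,i+1]$. For $u>0$, set
\[
Y(u)=\#\{i:\mathsf M-\mathsf M^i>u\},\qquad\nu(u)=\EE Y(u),\qquad\kappa=\int_0^\infty\nu(u)\,du=\sum_{i\in\ZZ}\EE(\mathsf M-\mathsf M^i)^+.
\]
Adding a large drift to $W$ on $[0,1]$ makes $\mathsf M$ large without changing $\mathsf M^0$. Hence $\kappa>0$.

To define $\sigma$, let $\cL$ be the directed landscape, $s\in(0,1)$, and $I$ a compact interval. Consider the profile $Z_\infty(x)=\cL(0,0;x,s)+\cL(x,s;0,1)$. Let $A_\infty$ be its maximum on $I$, and $B_\infty$ its maximum off the interior of the concentric triple $3I$. The geodesics from the two maximisers to $(0,1)$ merge at some time $s+\tau$. Put
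\begin{equation}\label{eq:sigma}
\sigma(s,I)=\lim_{\delta\downarrow0}\delta^{-1}\EE\bigl[\tau;\ \max Z_\infty=A_\infty<B_\infty+\delta\bigr],\qquad\sigma(s)=\lim_{\theta\downarrow0}\sum_{I\in\cI_\theta}\sigma(s,I).
\end{equation}
Here $\theta$ runs over powers of $2$, and $\cI_\theta$ is the family of dyadic intervals of length $\theta$ in $[-1/\theta,1/\theta]$. We shall prove that both limits exist. Thus $\sigma(s)$ is the density of ties between two peaks at time $s$, weighted by the time for which the tied paths then stay apart.

\paragraph{\textbf{Notational comments}} Constants $C,c>0$ may change from line to line, and $n$ is always large. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm, $\Phi$ for the standard normal distribution function, and $\psi(u)=\min(1,u^{-2})$.

\section{Last passage percolation preliminaries}
\subsection{Levels and centred weights}
\emph{Level} $j$ is the gap between rows $j$ and $j+1$. Thus $\pi(j)$ is the position of $\pi$ at level $j$, and ``above level $j$'' means in rows $>j$. From now on, weights are \emph{centred}: we subtract from $\wgt(\pi)$ the horizontal length of $\pi$ and its number of rows. This does not affect geodesics. Let $K(x,j;y,k)$ be the centred passage time from $(x,j+1)$ to $(y,k)$, equal to $-\infty$ if $y<x$. Put
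\[
T=K(0,-1;n,n),\qquad f_j(x)=K(0,-1;x,j),\qquad Z_j(x)=f_j(x)+K(x,j;n,n).
\]
The profile $Z_j$ has maximum $T$, attained at $\Gamma(j)$. We freely use Brownian scaling, the planar ordering of geodesics, and the half-turn $(x,m)\mapsto(n-x,n-m)$. The half-turn preserves the dynamics and sends level $j$ to level $n-1-j$.

\subsection{The line ensemble and the directed landscape}
\begin{proposition}\label{prop:dyson}
The process $f_j(x)+x+j+1$ is the top curve of a Dyson Brownian motion with $j+1$ curves, determined by rows $0,\dots,j$ \cite{OY02}. Moreover:
\begin{enumerate}
\item (Gibbs property \cite{CH14}.) Condition on the second curve, and on the top curve outside a compact interval in $(0,\infty)$. On that interval, the top curve is then a Brownian bridge conditioned to stay above the second curve.
\item (\cite[Theorem 1.1]{Wu24}.) For $p\ge1$, the centred version of $f_j(y)-f_j(x)$ has $L^p$ norm at most $C_p|y-x|^{1/2}$.
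\item (\cite{OY01}.) Let $\mu>0$, and add a drift $a_m<\mu$ to each row $m$. The expected uncentred passage time across width $w$ is then at most $\mu w+\sum_m(\mu-a_m)^{-1}$, summed over the rows crossed.
\end{enumerate}
\end{proposition}
The bound in (3) is the mean in the stationary model with boundary drift $\mu$, which dominates the passage time. With $h$ rows and no drifts, it gives the bound $2\sqrt{wh}$.

The \emph{rescaled position} of $j+2n^{2/3}x$ at level $j$ is $x$. Let $\cL_n(x,s;y,s')$ be $n^{-1/3}K$ between the rescaled positions $x$ and $y$ at levels $\lfloor sn\rfloor$ and $\lfloor s'n\rfloor$.

\begin{proposition}\label{prop:DL}\leavevmode
\begin{enumerate}
\item (\cite{DOV22}.) In some coupling, $\cL_n\to\cL$ a.s., uniformly on compact subsets of $\{s<s'\}$. The landscape is continuous, has independent increments in time, obeys the metric composition law, and has continuous geodesics.
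\item (\cite[Proposition 4.3]{DV21}.) For fixed $x$, $s<s'$ and $M$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\PP\Bigl(\sup_{|y|\ge R}\cL_n(x,s;y,s')>-M\Bigr)=0.
\]
\item (\cite{CH14}.) The two top Dyson curves associated with $\cL_n(x,s;\cdot,s')$ converge jointly in law, locally uniformly, and the limit has the Gibbs property with diffusivity $2$. In particular, the increments of $\cL(x,s;\cdot,s')$ are locally absolutely continuous with respect to Brownian motion of diffusivity $2$.
\item (\cite{Joh03}.) The variable $\sup_y\cL(0,0;y,1)$ has a scaled GOE Tracy--Widom law, so its support is $\RR$.
\end{enumerate}
\end{proposition}
Limits in probability that involve $\cL$ refer to the coupling in (1).

\subsection{Transversal fluctuations and disjoint geodesics}
The next two statements follow from the cited results by Brownian scaling.

\begin{proposition}[{\cite[Lemma 2.4]{BBBK}}]\label{prop:TF}
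Consider a geodesic between fixed endpoints whose slope lies in $[1/2,2]$. Let $h$ be large and at most its height, and let $\alpha\le h^{1/20}$. With probability at least $1-Ce^{-c\alpha^3}$, in its first $h$ rows the geodesic stays within horizontal distance $\alpha h^{2/3}$ of the segment joining its endpoints.
\end{proposition}
In particular, $n^{-2/3}|\Gamma(j)-j|$ has bounded moments of all orders.

\begin{proposition}[{\cite[Theorem 1.1]{Ham20}}]\label{prop:ham}
There is $c_0\in(0,1/10)$ with the following property. Let $h$ be large and $\vartheta\ge h^{-2c_0}$. Fix two intervals of length at most $\vartheta h^{2/3}$, on levels $h$ apart, with horizontal offset in $[h/2,2h]$. The probability that they are joined by two disjoint geodesics is at most $C\vartheta^{4/3}$.
\end{proposition}
The exponent in \cite{Ham20} is $3/2-o(1)$.

\subsection{Resampling one block}
Let $\omega'$ be an independent copy of $\omega$. A superscript $b$ means that block $b$ of $\omega$ has been replaced by block $b$ of $\omega'$. Let $X_b$ be the sum of the oscillations of these two blocks. A staircase \emph{uses} $b$ if it overlaps the cell of $b$ in positive length. The replacement changes the weight of a staircase by at most $X_b$, and does not change it unless $b$ is used. The blocks used by a staircase of width $w$ with $h$ rows lie on an up-right lattice path with at most $w+h+1$ sites.

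\begin{lemma}\label{lem:good}
With probability at least $1-n^{-20}$, the following hold in $[0,n]^2$.
\begin{enumerate}
\item $X_b\le\log n$ for all $b$.
\item $\sum X_b^2\le Ch$ along every up-right lattice path with at most $h$ sites, for every $h\ge n^{1/2}$.
\item $\Gamma(k)-\Gamma(j)=(1+o(1))(k-j)$, uniformly over $k-j\ge n^{3/5}$.
\end{enumerate}
Also, the maximum of $\sum X_b^2$ over all up-right paths in $[0,n]^2$ has $L^2$ norm at most $Cn$.
\end{lemma}
\begin{proof}
The $X_b$ are independent with $\EE e^{cX_b^2}\le2$, and there are at most $Cn^22^h$ paths with $h$ sites. Chernoff's bound gives all claims except (3).

A centred passage time over width $w$ and $h$ rows has mean at most $-(\sqrt w-\sqrt h)^2$. Apply Gaussian concentration at integer endpoints, and use (1) to pass to real ones. With the required probability, all passage times are at most $-(\sqrt w-\sqrt h)^2+C\sqrt n\log n$, and $T\ge-C\sqrt n\log n$. Cutting $\Gamma$ at levels $j$ and $k$ gives $(\sqrt{\Gamma(k)-\Gamma(j)}-\sqrt{k-j})^2\le C\sqrt n\log n$, which implies (3).
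\end{proof}

Define
\[
\Lambda_b=\{j:\Gamma^b(j)\ne\Gamma(j)\},\qquad L_b=|\Lambda_b|,\qquad L_b^\theta=\#\{j\in\Lambda_b:|\Gamma^b(j)-\Gamma(j)|\le\theta n^{2/3}\}.
\]
\begin{lemma}\label{lem:one}
Almost surely, the following hold for $b$ in row $m$.
\begin{enumerate}
\item $\Lambda_b$ is empty or is an interval containing $m-1$ or $m$. Between two levels of $\Lambda_b$ on the same side of row $m$, the path $\Gamma^b$ is an $\omega$-geodesic disjoint from $\Gamma$.
\item $T-\wgt(\Gamma^b)\le2X_b$.
\item If $L_b>0$ then $T^b\ne T$. If $T^b<T$ then $\Gamma$ uses $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Above row $m$, the path $\Gamma^b$ is an $\omega$-geodesic to $\n$. Since $\Gamma$ is unique, the two paths agree after any meeting there. The same holds downwards below row $m$, which gives (1). Claim (2) and the second part of (3) are immediate.

If $L_b>0$, one of the two paths uses $b$, and by symmetry we may assume that $\Gamma^b$ does. Write the new block as a bridge plus an independent Gaussian drift $a$, and condition on everything except $a$. Then $T^b$ is nondecreasing in $a$, and it increases strictly to the right of any $a$ at which $\Gamma^b$ uses $b$. So at most one such $a$ has $T^b=T$.
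\end{proof}
The pair $(\omega,\omega^b)$ is exchangeable. Hence a symmetric event contained in $\{L_b>0\}$ has twice the probability of its intersection with $\{T^b<T\}$. In particular,
\begin{equation}\label{eq:trivial}
\sum_b\PP(L_b>0)\le Cn.
\end{equation}

\subsection{Time averages}
Let $F=\sum_SF_S$ be the Efron--Stein decomposition of $F\in L^2$, indexed by finite sets $S$ of blocks. Put $\|F\|_{-1}^2=\sum_{S\ne\emptyset}\|F_S\|_2^2/|S|$. The semigroup of the dynamics multiplies $F_S$ by $e^{-|S|t}$. Therefore
\begin{equation}\label{eq:avg}
\Bigl\|\int_0^tF(\omega_r)\,dr-t\,\EE F\Bigr\|_2\le\sqrt{2t}\,\|F\|_{-1},\qquad\Bigl\|\int_0^tF(\omega_r)\,dr\Bigr\|_1\le t\|F\|_1.
\end{equation}

\begin{lemma}\label{lem:black}
Suppose that uniformly bounded functions $F_n(\omega)$ converge in probability to a function $F$ of the landscape on the time interval $[0,1]$. Then $\|F_n\|_{-1}\to0$.
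\end{lemma}
\begin{proof}
The landscape is a black noise \cite{HP24}, so its nonempty spectral sets are infinite \cite[Section 6d]{Tsi04}. This has the following consequence. Cut $[0,1]$ into $2^l$ equal pieces, and define the seminorm $\|\cdot\|_{-1,l}$ as above, using the independent restrictions of $\cL$ to the pieces in place of blocks. Then $\|F\|_{-1,l}\to0$ as $l\to\infty$.

Fix $l$ with $\|F\|_{-1,l}\le\varepsilon$. Approximate $F$ within $\varepsilon$ in $L^2$ by a bounded continuous function $\tilde F$ of finitely many values of $\cL$, each having both its times inside one piece. Let $\tilde F_n$ be the same function of $\cL_n$. A set of blocks is at least as large as the number of pieces that it meets, so $\|\tilde F_n\|_{-1}\le\|\tilde F_n\|_{-1,l}$. The right side tends to $\|\tilde F\|_{-1,l}\le2\varepsilon$, by weak convergence of the independent pieces. Finally, $\limsup\|F_n-\tilde F_n\|_2\le\varepsilon$.
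\end{proof}

\section{Outline of the proofs}
Two macroscopically different paths are tied to within $O(1)$ with probability of order $n^{-1/3}$. During a tie, order $n$ blocks can reverse their ranking, and each reversal changes order $n$ cells. This accounts for $n^{5/3}$, in line with the heuristic in \cite{B25}. Section \ref{sec:red} reduces both theorems to a priori bounds and to a law of large numbers at a single level.

\subsection{Bounds without loss}
The a priori bounds require a near-tie estimate that is exactly linear in the deficit. As in \cite{GH23,B25}, we combine a twin peaks estimate with the rarity of thin excursions. Gibbs resampling is a standard route to twin peaks estimates \cite{GH23,Dau24}. Here we resample a single Gaussian coordinate, which lets us multiply the twin peaks bound by a power of the probability of thinness. Thinness is bounded by iterating Proposition \ref{prop:ham}, an idea used in \cite{BGH22}. This is done in Section \ref{sec:ties}.

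\subsection{The microscopic factor}
Section \ref{sec:micro} shows that a geodesic has, on average, $\nu(u)$ blocks per row whose resampling costs more than $u$. The Bessel picture near a maximum goes back to \cite{AGP95}, and to \cite{DSV22} for landscape geodesics. An ergodic theorem along geodesics of exponential LPP was proved in \cite{MSZ21} by other methods. It follows that the rate of macroscopic switches is close to an approximate delta function of the gap between two peaks.

\subsection{Averaging in time}
Section \ref{sec:level} replaces this delta function, inside the time integral, by a macroscopically smoothed one. We average out strips of doubling height, in the manner of the multiscale Boltzmann--Gibbs principle of \cite{GJ13}. At each scale we need a density bound for the gap given the noise outside the strip. This comes from Ehrhard's inequality and a barrier event. Lemma \ref{lem:black} then applies to the smoothed function.

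\section{Geodesic switches in dynamical BLPP}\label{sec:red}
We deduce the theorems from the following two propositions.

\begin{proposition}\label{prop:A}
There is an absolute constant $C$ such that the following hold for fixed $\eta\in(0,1]$.
\begin{enumerate}
\item $\limsup_nn^{-5/3}\sum_b\EE\min(L_b,\eta n)\le C\sqrt\eta$.
\item $\lim_{\theta\downarrow0}\limsup_nn^{-5/3}\sum_b\EE L_b^\theta=0$.
\item For fixed $0<\theta\le\eta^{2/3}$ and $R\ge0$, and all $j\in[\eta n,(1-\eta)n]$,
\[
\sum_b\PP\bigl(T^b<T,\ |\Gamma^b(j)-\Gamma(j)|\ge\theta n^{2/3},\ |\Gamma(j)-j|\ge Rn^{2/3}\bigr)\le\frac{Cn^{2/3}}{\theta(1+R)^2}.
\]
\end{enumerate}
\end{proposition}

Let $N_j$ count the updates during $[0,t]$ that occur above level $j$, decrease $T$, and change $\Gamma(j)$. Let $N_{j,I}$ count those among them that move the rescaled position of $\Gamma(j)$ from $I$ to a point off the interior of $3I$.

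\begin{proposition}\label{prop:B}
For every $s\in(0,1)$ and every nondegenerate compact interval $I$, the limit $\sigma(s,I)$ exists, and
\[
n^{-2/3}N_{\lfloor sn\rfloor,I}\to\kappa\,\sigma(s,I)\,t\quad\text{in }L^1.
\]
For every $s$, there are $\theta$ and $I\in\cI_\theta$ with $\sigma(s,I)>0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:mean} and \ref{thm:lln} assuming Propositions \ref{prop:A} and \ref{prop:B}]
For $G\ge0$, the sum of $G(\omega_{r^-},\omega_r)$ over the updates in $[0,t]$ has mean $t\sum_b\EE G(\omega,\omega^b)$. In particular, the expected switch count is linear in $t$. So it is enough to prove the $L^1$ convergence and the stated properties of $\sigma$. Write $\cU=\cU_n(\beta,\beta')$.

We first pass from cells to levels. Suppose that Lemma \ref{lem:good}(3) holds for both $\Gamma$ and $\Gamma^b$, and cut the rows into groups of $h=\lceil n^{3/5}\rceil$. The profiles $Z_j$ are locally Brownian, so a.s.\ no vertical step of either path is at an integer. Hence each path meets $(2+o(1))h$ cells in each full group. If a group has a level at which the paths are more than $\theta n^{2/3}$ apart, they share no cell in that group. Only $O(1)$ groups contain an end of $\Lambda_b$ or of $[\beta n,\beta'n]$. Therefore
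\[
\Bigl|\,|\coarse(\cU\cap\Gamma^b)\setminus\coarse(\cU\cap\Gamma)|-2\,|\Lambda_b\cap[\beta n,\beta'n]|\,\Bigr|\le o(1)L_b+CL_b^\theta+Ch\ind_{L_b>0}.
\]
By \eqref{eq:trivial} and Proposition \ref{prop:A}(1),(2), the expectations of the left side sum over $b$ to $o(n^{5/3})$.

It remains to count, with weight $2$, the pairs formed by an update and a level in $[\beta n,\beta'n]$ at which it moves the geodesic. There are four types of pair: the update is above or below the level, and it decreases or increases $T$. Time reversal exchanges decreases with increases, and the half-turn exchanges above with below. So it suffices to show that
\begin{equation}\label{eq:goal}
n^{-5/3}\sum_{j\in[\beta n,\beta'n]}N_j\to\kappa t\int_\beta^{\beta'}\sigma(s)\,ds\quad\text{in }L^1.
\end{equation}

Put $N_{j,\theta}=\sum_{I\in\cI_\theta}N_{j,I}\le N_j$ and $\sigma_\theta(s)=\sum_{I\in\cI_\theta}\sigma(s,I)$. Halving $\theta$ can only increase $N_{j,\theta}$. By Proposition \ref{prop:B}, $\sigma_\theta(s)$ therefore increases to a limit $\sigma(s)>0$.

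By Proposition \ref{prop:A}(1), the levels outside $[\eta n,(1-\eta)n]$ contribute at most $Ct\sqrt\eta$ to the mean of the left side of \eqref{eq:goal}. An update counted by $N_j-N_{j,\theta}$ either moves $\Gamma(j)$ by at most $4\theta n^{2/3}$, or moves it by more and starts from $|\Gamma(j)-j|\ge2n^{2/3}/\theta$. By Proposition \ref{prop:A}(2),(3), the contribution of such updates at the remaining levels vanishes as $n\to\infty$ and then $\theta\to0$.

Finally, $n^{-2/3}\EE N_{j,\theta}$ is bounded on the remaining levels, by Proposition \ref{prop:A}(3). Proposition \ref{prop:B} and dominated convergence show that $n^{-5/3}\sum_jN_{j,\theta}$, summed over these levels, tends in $L^1$ to $\kappa t\int_{[\beta,\beta']\cap[\eta,1-\eta]}\sigma_\theta$. These integrals are uniformly bounded, by Proposition \ref{prop:A}(1) with $\eta=1$. Letting $\theta\to0$ and then $\eta\to0$ proves \eqref{eq:goal} and the integrability of $\sigma$.
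\end{proof}

\section{Near-ties and thin excursions}\label{sec:ties}
In this section we prove Proposition \ref{prop:A}.

\subsection{A twin peaks estimate}\label{sec:twin}
Fix a level $j$ and an unscaled interval $I=[a,a+r]$ with $3I\subset[j/4,\infty)$. Let $\varphi$ equal $1$ on $I$, vanish off $3I$, and be linear on the two \emph{flanks} in between. Define
\[
\xi_I=\frac{f_j(a)-f_j(a-r)-f_j(a+2r)+f_j(a+r)}{\sqrt{2r}},\qquad f^\perp=f_j-\sqrt{r/2}\,\xi_I\varphi.
\]
Let $\cF_I$ be generated by $f^\perp$, the second Dyson curve, the rows above level $j$, and $\omega'$. Let $A$ be the maximum of $Z_j$ on $I$, let $B$ be its maximum off the interior of $3I$, and put $D_I=A-B$. Then $D_I-\sqrt{r/2}\,\xi_I$ is $\cF_I$-measurable.

\begin{lemma}\label{lem:dens}
If $G-\sqrt{r/2}\,\xi_I$ is $\cF_I$-measurable, then $G$ has a conditional density given $\cF_I$, whose value at $u$ is at most $\sqrt{2/r}\,\EE[\xi_I^+\ind_{G\ge u}\mid\cF_I]$. Moreover, $\|\xi_I\|_p\le C_p(1+r^{3/2}/j)$.
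\end{lemma}
\begin{proof}
The function $\sqrt{r/2}\,\varphi$ is a unit Cameron--Martin vector for the Brownian bridge on $3I$, and $\xi_I$ is the corresponding coordinate. Given $\cF_I$, non-intersection is a lower bound $\xi_I>\xi_{\min}$, because $\varphi\ge0$. By the Gibbs property, $\xi_I$ is therefore a standard Gaussian conditioned to exceed $\xi_{\min}$. The first claim follows from $\Phi'(x)\le\int_x^\infty y^+\Phi'(y)\,dy$.

The fluctuations of $\xi_I$ are bounded by Proposition \ref{prop:dyson}(2). By scaling, $\EE f_j(x)$ is an affine function plus $e_j\sqrt x$, where $0\le e_j\le2\sqrt{j+1}$. Its second derivative is $O(1/j)$ on $3I$, so $|\EE\xi_I|\le Cr^{3/2}/j$.
\end{proof}

\begin{lemma}\label{lem:twin}
Let $n^{1/2}\le j<n$ and $1\le r\le j^{2/3}$. Put $\gap_{j,r}=T-\sup\{Z_j(x):|x-\Gamma(j)|\ge r\}$. For any $\varepsilon>0$, any Borel set $J$, and any event $E$ determined by the rows above level $j$,
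\[
\PP(\gap_{j,r}\le\varepsilon,\ \Gamma(j)\in J,\ E)\le\frac{C\varepsilon}{\sqrt r}\Bigl(\frac{n^{2/3}}r\Bigr)^{1/10}\PP\bigl(\operatorname{dist}(\Gamma(j),J)\le r,\ E\bigr)^{1/2}+n^{-20}.
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop:TF}, $\PP(\Gamma(j)<j/2)\le n^{-20}$. Consider the intervals $I_i=j+\frac r2[i,i+1]$ that meet $J\cap[j/2,n]$. If $\Gamma(j)\in I_i$ and $\gap_{j,r}\le\varepsilon$, then $0\le D_{I_i}\le\varepsilon$. Also, $D_{I_i}\ge0$ implies $\Gamma(j)\in3I_i$. By Lemma \ref{lem:dens}, the remaining probability is at most
\[
\frac{C\varepsilon}{\sqrt r}\,\EE\Bigl[\ind_E\sum_i\xi_{I_i}^+\ind_{\Gamma(j)\in3I_i}\Bigr].
\]
The sum vanishes unless $\operatorname{dist}(\Gamma(j),J)\le r$. It is at most $C\xi^*(1+|\Gamma(j)-j|/r)^{1/10}$, where $\xi^*=\sup_i\xi_{I_i}^+(1+|i|)^{-1/10}$. By Lemma \ref{lem:dens}, $\xi^*$ has bounded moments. H\"older's inequality completes the proof.
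\end{proof}

\subsection{Thin pairs of geodesics}
Fix $k_0=\lceil120/c_0\rceil+7$. An increasing tuple of levels in $[d,n-d]$ is \emph{$(d,M)$-admissible} if $d\ge n^{3/5}$ and its consecutive gaps lie in $[d,Md]$. In the next two lemmas, constants may depend on $M$.

Take admissible levels $j_0<\dots<j_{k_0}$ and $\vartheta\in[n^{-c_0},1]$, and put $\alpha=\vartheta^{-1/6}$. Let $\thin_\vartheta$ be the event that there are disjoint geodesics $\pi$, from level $j_0$ to $\n$, and $\pi'$, from level $j_0$ to level $j_{k_0}$, such that
\[
|\pi(j_0)-j_0|\le\alpha(n-j_0)^{2/3},\qquad|\pi(j_a)-\pi'(j_a)|\le\vartheta d^{2/3}\quad\text{for }0\le a\le k_0.
\]
This event is determined by the rows above level $j_0$.

\begin{lemma}\label{lem:thin}
$\PP(\thin_\vartheta)\le C(n/d)\,\vartheta^{20/c_0}$.
\end{lemma}
\begin{proof}
The numbers $n-j_a$ are comparable to each other. On each level $j_a$ with $a<k_0$, take a grid of spacing $d^{2/3}$ in the window $|x-j_a|\le C\alpha(n-j_0)^{2/3}$. Apply Proposition \ref{prop:TF} to the geodesics from the grid points to $\n$, and use ordering. Outside an event of probability $C\alpha(n/d)e^{-c\alpha^3}$, every geodesic from the window to $\n$ is, at level $j_{a+1}$, within $C\alpha d^{2/3}$ of the straight line from its starting point to $\n$. By induction, every $\pi$ as above then stays in these windows.

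Divide each level into intervals of length $\vartheta d^{2/3}$. There are at most $C\alpha(n/d)/\vartheta$ choices for the interval containing $\pi(j_0)$, and then at most $C\alpha/\vartheta$ choices at each later level. The strips between consecutive levels are independent. By Proposition \ref{prop:ham} for the tripled intervals, each sequence of choices has probability at most $(C\vartheta^{4/3})^{k_0}$. The total is at most $C(n/d)\vartheta^{(k_0-7)/6}$.
\end{proof}

Now take admissible levels $j_0<\dots<j_{2k_0}$. A \emph{rival} is a staircase $\pi$ from $\0$ to $\n$ whose part between levels $j_0$ and $j_{2k_0}$ is a geodesic disjoint from $\Gamma$. Its \emph{width} is $d^{-2/3}\max_a|\pi(j_a)-\Gamma(j_a)|$, and its \emph{deficit} is $T-\wgt(\pi)$. For $\vartheta\in(0,\infty]$, let $\gap(\vartheta)$ be the infimum of the deficits of rivals of width at most $\vartheta$.

\begin{lemma}\label{lem:rival}
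$\EE\,\psi(\gap(\vartheta))\le Cn^{-1/3}(n/d)^{1/2}\min(\vartheta,1)+n^{-10}$.
\end{lemma}
\begin{proof}
Let $\vartheta'\in[n^{-c_0},1]$ be dyadic. Suppose that some rival has deficit at most $\varepsilon$ and width in $(\vartheta'/2,\vartheta']$, attained at level $j_a$. We take a union bound over $a$, and by the half-turn we may assume $a\le k_0$. Then $\gap_{j_a,r}\le\varepsilon$ for $r=\vartheta'd^{2/3}/2$. In addition, either $\thin_{\vartheta'}$ occurs for the levels $j_a,\dots,j_{a+k_0}$, or $|\Gamma(j_a)-j_a|>(\vartheta')^{-1/6}(n-j_a)^{2/3}$.

Apply Lemma \ref{lem:twin} to each alternative. By Lemma \ref{lem:thin}, and by Proposition \ref{prop:TF} from the endpoint $\n$, the probability under the square root is at most $C\min(1,(n/d)(\vartheta')^{20})$. The square root is thus at most $C(n/d)^{1/10}(\vartheta')^2$. Up to an error $Cn^{-20}$, the probability of such a rival is at most
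\[
C\varepsilon d^{-1/3}(n/d)^{1/6}(\vartheta')^{7/5}\le C\varepsilon n^{-1/3}(n/d)^{1/2}\vartheta'.
\]
For widths above $1$, Lemma \ref{lem:twin} with $r=d^{2/3}$ gives the same bound with $\vartheta'=1$. By Lemma \ref{lem:thin} and Proposition \ref{prop:TF}, a rival of width at most $2n^{-c_0}$ exists with probability at most $Cn^{-19}$. Now sum over $\vartheta'$, and use $\EE\psi(G)=\int_1^\infty2\varepsilon^{-3}\PP(G<\varepsilon)\,d\varepsilon$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:A}}
We may restrict to $T^b<T$, so that $\Gamma$ uses $b$. We work on the event of Lemma \ref{lem:good}, whose complement contributes $o(1)$. On this event, for every $u$ and every interval of $h\ge n^{3/5}$ rows,
\begin{equation}\label{eq:count}
\#\{b\text{ used by }\Gamma\text{ in these rows}:2X_b\ge u\}\le Ch\,\psi(u).
\end{equation}

(1) Let $\ell\ge20k_0n^{3/5}$ and $d=\lfloor\ell/(10k_0)\rfloor$. If $\ell\le L_b<2\ell$, then $\Lambda_b$ contains $2k_0+3$ consecutive multiples of $d$ on one side of $b$. The inner $2k_0+1$ of them are $(d,1)$-admissible and lie within $2\ell$ rows of $b$. By Lemma \ref{lem:one}, $\Gamma^b$ is a rival for this tuple, so $2X_b\ge\gap(\infty)$. There are at most $n/d$ such tuples. By \eqref{eq:count} and Lemma \ref{lem:rival},
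\[
\sum_b\PP(\ell\le L_b<2\ell)\le Cn^{2/3}(n/\ell)^{1/2}.
\]
Multiply by $\min(2\ell,\eta n)$ and sum over dyadic $\ell$. The smaller values of $L_b$ contribute $O(n^{8/5})$, by \eqref{eq:trivial}.

(2) We have $L_b^\theta\le\min(L_b,\eta n)+n\ind\{L_b^\theta>\eta n\}$. Put $d=\eta n/(100k_0)$ and $M=n/d$. If $L_b^\theta>\eta n$, then at least $\eta n/2$ of the levels counted by $L_b^\theta$ lie on one side of $b$. Hence $\Gamma^b$ is a rival of width at most $M^{2/3}\theta$ for a fraction at least $c(\eta)$ of all $(d,M)$-admissible tuples. Averaging \eqref{eq:count} and Lemma \ref{lem:rival} over tuples gives $\sum_b\PP(L_b^\theta>\eta n)\le C(\eta)\theta n^{2/3}+o(1)$. Let $n\to\infty$, $\theta\to0$ and $\eta\to0$ in this order, and use (1).

(3) Every block counted here has $2X_b\ge\gap_{j,r}$ with $r=\theta n^{2/3}$. Apply \eqref{eq:count} with all rows, and Lemma \ref{lem:twin} with $J=\{x:|x-j|\ge Rn^{2/3}\}$. The probability under the square root is at most $C(1+R)^{-4}$. \qed

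\section{Losses along a geodesic}\label{sec:micro}
\subsection{Stability and coalescence}
We consider two kinds of \emph{problem based at time} $s\in(0,1)$. In a \emph{point problem}, we maximise over staircases from a fixed rescaled position at level $\lfloor sn\rfloor$ to $\n$. In a \emph{constrained problem}, we maximise over staircases from $\0$ to $\n$ whose rescaled position at that level lies in a fixed set $J$. Here $J$ is a compact interval or the complement of a bounded open interval. If $V$ is the value of a problem, we call $V-V^b$ its \emph{loss} at $b$.

\begin{lemma}\label{lem:stable}
The landscape version of a problem has an a.s.\ unique optimiser $\gamma$ on $[s,1]$. Moreover, the following hold for fixed $s\le s_0<s_1<1$.
\begin{enumerate}
\item Uniformly over allowed staircases of weight at least $V-2\log n$, the rescaled positions at levels $\lfloor s_1n\rfloor-1$ and $\lfloor s_1n\rfloor$ tend to $\gamma(s_1)$ in probability.
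\item Take two problems based at $s$. The probability that their landscape optimisers merge before time $s_1$, while their losses differ at some $b$ above level $s_1n$, tends to $0$.
\item Let $q$ be the point of $\zeta\ZZ$ nearest to $\gamma(s_0)$, and let $V_q$ be the value of the point problem from $(q,s_0)$. With probability tending to $1$ as $n\to\infty$ and then $\zeta\to0$, the losses of $V$ and $V_q$ agree at all $b$ above level $s_1n$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a fixed time, the position of an optimiser maximises a locally Brownian process plus an independent function. So this position is a.s.\ unique, and uniqueness of $\gamma$ follows by continuity. By Proposition \ref{prop:DL}(2), near-optimal staircases have tight rescaled positions at each of the levels involved. Locally uniform convergence then gives (1). By Lemma \ref{lem:good}(1), statement (1) covers the optimisers in all the environments $\omega^b$ at once.

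Now take two problems with values $V,V'$, and $k_0+1$ fixed times after their base times and before $s_1$. Suppose that the landscape optimisers are within $\varepsilon$ of each other at these times. Let $b$ lie above level $s_1n$. Let $\pi$ be optimal for $V$ in $\omega$, and let $\pi'$ be optimal for $V'$ in $\omega^b$. Both are $\omega$-geodesics between the chosen levels. By (1) and Lemma \ref{lem:thin}, they meet there, outside an event whose probability vanishes as $n\to\infty$ and then $\varepsilon\to0$. The same event works for all $b$, and for any finite family of problems $V'$. Exchanging the parts of $\pi$ and $\pi'$ after the meeting point gives $V^b+V'\ge V+(V')^b$. Reversing the roles gives equality, so the losses agree.

For (2), take the times in a short interval just before $s_1$. For (3), take them in $(s_0,s_1)$. The only geodesic from $(\gamma(s_0),s_0)$ to $(0,1)$ is $\gamma$. By ordering and continuity of $\cL$, the geodesic from $(q,s_0)$ therefore tends to $\gamma$ at these times as $\zeta\to0$.
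\end{proof}

\subsection{A law of large numbers for the losses}
\begin{proposition}\label{prop:micro}
Consider a point problem based at $s$. Fix $u>0$, and let $Y_m=\#\{b\text{ in row }m:V-V^b>u\}$.
\begin{enumerate}
\item Let $H_\eta$ be the largest number of blocks used by the optimiser in any set of at most $\eta n$ rows. Then $\lim_{\eta\downarrow0}\limsup_n\EE H_\eta/n=0$.
\item Uniformly over $s\le s_1\le s_2\le1$, we have $n^{-1}\sum_{s_1n<m\le s_2n}Y_m\to(s_2-s_1)\nu(u)$ in probability.
\end{enumerate}
Moreover, $\nu\le C\psi$, so that $\kappa<\infty$.
\end{proposition}
\begin{proof}
(1) Let $\ell_m$ be the length of the optimiser in row $m$; it uses at most $\ell_m+2$ blocks there. Let $V_S$ be the value after adding drift $1/2$ to the rows in $S$. Then $\sum_{m\in S}\ell_m\le2(V_S-V)$. Proposition \ref{prop:dyson}(3) with $\mu=1$ gives $\EE V_S\le|S|$. There are at most $\exp(C\eta\log(e/\eta)n)$ sets with $|S|\le\eta n$. Gaussian concentration gives $\EE\max_SV_S\le\eta n+Cn\sqrt{\eta\log(e/\eta)}$, and also $\EE V=o(n)$.

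(2) Fix a bounded function $h$, and put $h_0=h-\EE h(Y(u))$. Fix $s<s'<s''<1$, and let $m=\lfloor s'n\rfloor$ and $m'=\lfloor s''n\rfloor$. We claim that
\begin{equation}\label{eq:cov}
\EE[h_0(Y_m)h_0(Y_{m'})]\to0.
\end{equation}
Let $N=2n^{2/3}$. Let $\sqrt NF_n(x)$ be the passage time from the starting point to $m+Nx$ at level $m-1$, and let $\sqrt NG_n(y)=K(m+Ny,m;n,n)$. Then $F_n$, $G_n$ and $W=W_m(m+\cdot)$ are independent, and
\begin{equation}\label{eq:row}
V+1=\max_{x\le y}\bigl\{\sqrt NF_n(x/N)+\sqrt NG_n(y/N)+W(y)-W(x)-(y-x)\bigr\}.
\end{equation}
By Lemma \ref{lem:stable}(1), restricting $x,y$ to $[-RN,RN]$ leaves $Y_m$ unchanged with probability close to $1$ if $R$ is large. The maximiser $z_n$ of $F_n+G_n$ on $[-R,R]$ is then close to $\gamma(s')$.

By Lemma \ref{lem:stable}(3), we may also replace $Y_{m'}$ by its version for the point problem from $(q,s')$, where $q\in\zeta\ZZ$ is nearest to $z_n$. There are finitely many possible $q$, and for each of them this version is determined by the rows of $\omega,\omega'$ above level $m$. So it suffices to show that $\EE[h_0(Y_m)\ind_{z_n\in J}\mid G_n]\to0$ in $L^1$, for every interval $J$ and with the restricted $Y_m$. By Lemma \ref{lem:TV}, we may replace the laws of $F_n$ and $G_n$ on $[-R,R]$ by their limits. Lemma \ref{lem:brown} then gives \eqref{eq:cov}.

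Integrating \eqref{eq:cov} over $s',s''$ shows that $n^{-1}\sum_{s_1n<m\le s_2n}h_0(Y_m)\to0$ in $L^2$. Take $h(y)=\min(y,M)$. A block with positive loss is used by the optimiser. Hence at most $Cn/M$ rows have $Y_m>M$, and $\sum_m(Y_m-M)^+\le H_{C/M}$. Letting $M\to\infty$ proves the convergence, and it is uniform by monotonicity. Finally, $\sum_mY_m\le Cn\psi(u)$ on the event of Lemma \ref{lem:good}, which gives $\nu\le C\psi$.
\end{proof}

\section{The law of large numbers at a single level}\label{sec:level}
In this section we prove Proposition \ref{prop:B}. Fix $s$, $I$ and $t$; constants may depend on them. Let $j=\lfloor sn\rfloor$. We use the notation of Section \ref{sec:twin} for the interval $j+2n^{2/3}I$, and drop the subscript $I$. Put $\hat D=n^{-1/3}D$. A subscript $\infty$ marks the landscape version of a rescaled quantity.

Suppose that $G-\hat D$ and a random function $H\ge0$ are $\cF$-measurable. Lemma \ref{lem:dens} and the Cauchy--Schwarz inequality give
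\begin{equation}\label{eq:star}
\EE H(G)\le C\Bigl\|\int_\RR H(v)\,dv\Bigr\|_2.
\end{equation}
The same holds in the landscape, by Proposition \ref{prop:DL}(3).

Let $Q$ and $Q_0$ be the maxima of $Z_j$ and of $Z_j-D\varphi$ on the two flanks, and put $\chi=\ind\{Q_0<B\}$. Both $Q_0$ and $B$ are unchanged when a multiple of $\varphi$ is added to $f_j$, so they are $\cF$-measurable. In the landscape, $Q_{0,\infty}\ne B_\infty$ a.s. To see this, use local absolute continuity and condition on the profile off the flanks; the maximum of a Brownian bridge has no atoms. It follows that $\chi\to\chi_\infty$ in probability. Also $\hat D\to D_\infty$ in probability. Put
\[
m_\delta=\delta^{-1}\EE[\tau\chi_\infty;\ 0<D_\infty<\delta].
\]
On $\{0<D_\infty<\delta\}$, the events $\{\chi_\infty=1\}$ and $\{\max Z_\infty=A_\infty\}$ agree unless $|Q_{0,\infty}-B_\infty|\le\delta$. By \eqref{eq:star}, the first expression in \eqref{eq:sigma} differs from $m_\delta$ by $o(1)$ as $\delta\to0$. We shall prove
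\begin{equation}\label{eq:main}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\EE\bigl|n^{-2/3}N_{j,I}-\kappa m_\delta t\bigr|=0.
\end{equation}
This shows that $m_\delta$ is Cauchy as $\delta\to0$, and it gives the first assertion of Proposition \ref{prop:B}.

\subsection{Removing the microscopic structure}
Let $N$ be the number of blocks $b$ for which the update $\omega\to\omega^b$ is of the kind counted by $N_{j,I}$. Put $\lambda(\omega)=\EE[N\mid\omega]\le Cn$. The compensated count $N_{j,I}-\int_0^t\lambda(\omega_r)\,dr$ has mean zero and variance $t\,\EE\lambda=o(n^{4/3})$. So we may replace $N_{j,I}$ in \eqref{eq:main} by this integral.

Fix $\eta>0$. The variable $\tau\chi_\infty$ is a function of $f^\perp_\infty$ and of the landscape after time $s$. Choose a continuous $[0,1]$-valued function $\Xi_\infty$ of finitely many values of $f^\perp_\infty$, and of finitely many values of $\cL$ with times in $(s,1)$, such that $\|\Xi_\infty-\tau\chi_\infty\|_2\le\eta$. Let $\Xi$ be the same function of the rescaled prelimit values. It is $\cF$-measurable. Put $w_n(v)=n^{1/3}\nu(n^{1/3}v)\ind_{v>0}$, which has integral $\kappa$.

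\begin{lemma}\label{lem:replace}
$\limsup_n\|n^{-2/3}\lambda-\Xi\,w_n(\hat D)\|_1\le C\eta$.
\end{lemma}
\begin{proof}
For $b$ above level $j$, the losses $\Delta_b^A=A-A^b$ and $\Delta_b^B=B-B^b$ are $\cF$-measurable. Define
\[
\cN(u)=\ind_{u>0}\,\#\{b\text{ above level }j:-\Delta_b^B<u<\Delta_b^A-\Delta_b^B\}.
\]
When $D>0$, the number $\cN(D)$ counts the blocks with $A^b<B^b<A$. Hence $N\le\cN(D)$.

We claim that $N=\chi\,\cN(D)$ if all $X_b\le\log n$ and $|Q_0-B|>10\log n$. Indeed, if $\cN(D)>0$, then $0<D\le2\log n$ and $|Q-Q_0|\le2\log n$. If $\chi=0$, then $Q>A$, so $N=0$. If $\chi=1$, then $Q<B$ and $Q^b<B^b$. In that case $T=A$, and $T^b=B^b$ for every block counted by $\cN(D)$. This proves the claim.

A block counted by $\cN(u)$ has $\Delta_b^A>0$ and $2X_b>u$. In particular, the optimiser for $A$ uses it. Lemma \ref{lem:good} gives $\|\cN(u)/n\|_2\le C\psi(u)$, and clearly $\cN(u)\le Cn$. We next show that, for each $u>0$,
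\begin{equation}\label{eq:Nu}
\cN(u)/n\to\tau\nu(u)\quad\text{in probability.}
\end{equation}
Consider row $\lfloor s''n\rfloor$, where $s''\in(s,1)$ is not an atom of $s+\tau$. The following statements hold with probability tending to $1$. If $s''>s+\tau$, then $\Delta_b^A=\Delta_b^B$ throughout the row by Lemma \ref{lem:stable}(2), so the row contributes nothing. If $s''<s+\tau$, then by Lemma \ref{lem:stable}(1), a block of the row with $\Delta_b^A>0$ is used by no optimiser for $B$ or $B^b$. It therefore has $\Delta_b^B=0$, so the row contributes its number of blocks with $\Delta_b^A>u$. By Fubini's theorem, the expected number of rows where this description fails is $o(n)$.

Now fix $s'>s$. By Lemma \ref{lem:stable}(1), the rows below level $s'n$ contribute at most $3(s'-s)n$ with high probability. Above that level, Lemma \ref{lem:stable}(3) lets us replace the losses $\Delta^A_b$ by those of one of finitely many point problems. Proposition \ref{prop:micro}(1) disposes of the $o(n)$ exceptional rows, and Proposition \ref{prop:micro}(2) evaluates the remaining sum. Letting $s'\downarrow s$ proves \eqref{eq:Nu}.

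By dominated convergence, $\limsup_n\|\int_0^\infty|\chi\cN(u)/n-\Xi\nu(u)|\,du\|_2\le\kappa\eta$. Apply \eqref{eq:star} with
\[
H(v)=\bigl|n^{-2/3}\chi\,\cN(n^{1/3}v)-\Xi\,w_n(v)\bigr|+n^{-2/3}\cN(n^{1/3}v)\,\ind\{|Q_0-B|\le10\log n\}.
\]
The last event has probability $o(1)$. This proves the bound with $N$ in place of $\lambda$. Conditioning on $\omega$ finishes the proof.
\end{proof}

\subsection{The gap given the noise outside a strip}
We now make the two peaks depend on disjoint parts of the noise just above level $j$. Fix a small $\delta_0>0$. The \emph{band} consists of the first $h$ rows above level $j$, where $h$ is a power of two in $[\delta_0n/2,\delta_0n]$. The \emph{corridor} is the part of the band with rescaled position in the concentric double $2I$. Define $A'$ like $A$, allowing only staircases that stay in the corridor while in the band. Define $B'$ like $B$, allowing only staircases that avoid the interior of the corridor. Put $\hat D'=n^{-1/3}(A'-B')$. Then $\hat D'-\hat D$ is $\cF$-measurable.

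Apply Proposition \ref{prop:TF} to the four geodesics from the ends of $I$ and $3I$ to $\n$, and use ordering. For small $\delta_0$, the $\cF$-measurable event $\{A'=A,\ B'=B\}$ has probability at least $1-\eta^2$. We also take $\delta_0$ so small that $\Xi$ does not depend on the band.

A \emph{strip} $\Sigma$ is an interval of rows of the band. Let $c_\Sigma$ be the largest weight collected outside $\Sigma$ by a staircase allowed for $A'$. Split the gap as
\[
\hat D'=V_\Sigma+G_\Sigma,\qquad V_\Sigma=n^{-1/3}(A'-c_\Sigma),\qquad G_\Sigma=n^{-1/3}(c_\Sigma-B').
\]
Let $\cO_\Sigma$ be generated by all Brownian increments except those in the intersection of $\Sigma$ with the corridor. Then $G_\Sigma$ and $\Xi$ are $\cO_\Sigma$-measurable. The variable $V_\Sigma$ is a function of $f^\perp$ and the rows above level $j$.

Each $c_\Sigma$ is at most the largest passage time from $\0$ to the corridor plus the largest one from the corridor to $\n$. By Proposition \ref{prop:DL}(1), there is therefore $U=U(\eta)$ with
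\begin{equation}\label{eq:U}
\PP\bigl(\min_\Sigma V_\Sigma<1-U\bigr)\le2\eta^2.
\end{equation}
Below, $C_\eta$ denotes constants that also depend on $\eta$.

\begin{lemma}\label{lem:ehr}
Let $\Sigma$ have $k\ge n^{1/2}$ rows. Given $\cO_\Sigma$, the variable $V_\Sigma$ has a density $p$ on $[-U,\infty)$. This density is $\cF$-measurable, and its supremum and total variation are at most $C_\eta(n/k)^{3/4}$.
\end{lemma}
\begin{proof}
Given $\cO_\Sigma$, the variable $V_\Sigma$ is the supremum of a non-centred Gaussian process. By Ehrhard's inequality \cite{Ehr83}, the function $g(v)=\Phi^{-1}(\PP(V_\Sigma\le v\mid\cO_\Sigma))$ is concave. Also, $n^{1/3}V_\Sigma$ is at most the largest weight of a crossing of $\Sigma$ inside the corridor. Lemma \ref{lem:barrier} therefore gives $g(-U-1)\ge-a$, where $a=C_\eta(n/k)^{3/4}\ge1$.

For $v\ge-U$, concavity implies $0\le g'(v)\le g(v)+a$. So $p=\Phi'(g)g'\le Ca$. Next,
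\[
dp=\Phi'(g)\,dg'+\Phi''(g)(g')^2\,dv.
\]
The first term is nonpositive. The second has total mass at most $\int|\Phi''(x)|(|x|+a)\,dx\le Ca$. Since $0\le p\le Ca$, the total variation of $p$ is at most $Ca$. Finally, $p$ is a function of $f^\perp$ and the rows above level $j$, because $V_\Sigma$ is.
\end{proof}

\subsection{Smoothing the delta function}
Fix $\delta\in(0,1)$ and put $w=(w_n-\kappa/\delta)\ind_{(0,\delta)}$. Then $\int|w|\le2\kappa$, $\int w=o(1)$ and $|w|\le Cn^{1/3}$. Define
\[
F=\Xi\,w(\hat D')\,\ind\{G_\Sigma\le U\text{ for all strips }\Sigma\}.
\]
If $w(\hat D')\ne0$ and $G_\Sigma>U$, then $V_\Sigma<1-U$. By \eqref{eq:star} and \eqref{eq:U}, removing any or all of the conditions in this indicator changes $F$ by at most $C\eta$ in $L^1$. Likewise, replacing $\hat D'$ by $\hat D$ costs at most $C\eta$. Since $\int_\delta^\infty w_n\to0$, Lemma \ref{lem:replace} gives
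\begin{equation}\label{eq:decomp}
\limsup_n\bigl\|n^{-2/3}\lambda-\kappa\delta^{-1}\Xi\,\ind\{0<\hat D<\delta\}-F\bigr\|_1\le C\eta.
\end{equation}

Let $\EE_\Sigma$ denote conditional expectation given the rows outside $\Sigma$. By \eqref{eq:star}, $\|F\|_1\le C$. For a strip of $k\ge n^{1/2}$ rows, Lemma \ref{lem:ehr} gives $\|\EE_\Sigma F\|_\infty\le C_\eta(n/k)^{3/4}$. Hence
\begin{equation}\label{eq:L2}
\|F\|_2^2\le Cn^{1/3},\qquad\|\EE_\Sigma F\|_2^2\le C_\eta(n/k)^{3/4}.
\end{equation}
For a power of two $k\le h$, cut the band into $h/k$ strips of $k$ rows. Let $F^{(k)}$ be the average of $\EE_\Sigma F$ over these strips.

\begin{lemma}\label{lem:multi}
For $n^{1/2}\le k\le h$, we have $\|F-F^{(k)}\|_{-1}\le C_\eta\bigl((k/n)^{1/8}+n^{-1/12}\bigr)$. Moreover,
\[
\|F^{(k)}\|_1\le C\eta+C_\eta(n/k)^{3/4}\delta+o(1).
\]
\end{lemma}
\begin{proof}
For a strip $\Sigma$ of $k\le h/2$ rows in the partition, let $\Sigma'$ be its parent of $2k$ rows. Put $R^\Sigma=\EE_\Sigma F-\EE_{\Sigma'}F$. Its component $R^\Sigma_S$ vanishes unless $S$ meets $\Sigma'$. For a given $S$, this leaves at most $2|S|$ strips $\Sigma$. By the Cauchy--Schwarz inequality and \eqref{eq:L2},
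\[
\|F^{(k)}-F^{(2k)}\|_{-1}^2=\frac{k^2}{h^2}\sum_{S\ne\emptyset}\frac1{|S|}\Bigl\|\sum_\Sigma R_S^\Sigma\Bigr\|_2^2\le\frac{2k^2}{h^2}\sum_\Sigma\|R^\Sigma\|_2^2\le C_\eta(k/n)^{1/4}.
\]
Let $k_1$ be the least power of two with $k_1\ge n^{1/2}$. The same argument with $R^\Sigma=F-\EE_\Sigma F$ gives $\|F-F^{(k_1)}\|_{-1}^2\le C_\eta n^{-1/2}n^{1/3}$. Summing over scales proves the first claim.

For the second claim, fix $\Sigma$. At a cost $C\eta$, we keep only the condition $G_\Sigma\le U$ in the definition of $F$. The conditional expectation given $\cO_\Sigma$ then has absolute value at most $H(G_\Sigma)$, where
\[
H(y)=\ind_{y\le U}\Bigl|\int w(v)\,p(v-y)\,dv\Bigr|.
\]
Replacing $p(v-y)$ by $p(-y)$ shows that $\int H\le|\int w|+2\kappa\delta\,\mathrm{TV}(p)$. Both $H$ and $G_\Sigma-\hat D$ are $\cF$-measurable, so \eqref{eq:star} and Lemma \ref{lem:ehr} apply. Since $\cO_\Sigma$ contains the rows outside $\Sigma$, this bounds $\|\EE_\Sigma F\|_1$ as required.
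\end{proof}

\subsection{The proof of Proposition \ref{prop:B}}
Fix $\varepsilon<\delta_0/4$, and take a power of two $k\in[\varepsilon n,2\varepsilon n]$. The function $F-F^{(k)}$ has mean zero. By \eqref{eq:avg} and Lemma \ref{lem:multi},
\[
\limsup_n\Bigl\|\int_0^tF(\omega_r)\,dr\Bigr\|_1\le C\eta+C_\eta\varepsilon^{1/8}+C_\eta\varepsilon^{-3/4}\delta.
\]
Lemma \ref{lem:black} applies to $\delta^{-1}\Xi\,\ind\{0<\hat D<\delta\}$. Its time average therefore tends in $L^1$ to $\delta^{-1}\EE[\Xi_\infty;\,0<D_\infty<\delta]$. By \eqref{eq:star}, this number is within $C\eta$ of $m_\delta$. Together with \eqref{eq:decomp}, we get
\[
\limsup_n\EE\bigl|n^{-2/3}N_{j,I}-\kappa m_\delta t\bigr|\le C\eta+C_\eta\varepsilon^{1/8}+C_\eta\varepsilon^{-3/4}\delta.
\]
Letting $\delta\to0$, $\varepsilon\to0$ and $\eta\to0$ in this order proves \eqref{eq:main}.

It remains to prove positivity. The profile $Z_\infty$ is locally Brownian. So it a.s.\ has a strict local maximum, at a non-dyadic point, that is lower than its global maximum. Every sufficiently short dyadic interval containing this point satisfies $Q_\infty<A_\infty<B_\infty$. Hence this event has positive probability for some $\theta$ and some $I\in\cI_\theta$.

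On this event, $\tau>0$ and $Q_{0,\infty}\le Q_\infty+|D_\infty|<B_\infty$, so $\tau\chi_\infty>0$. Given $\cF_\infty$, the variable $D_\infty$ is a Gaussian conditioned to exceed a threshold. On our event the threshold is negative, so the conditional density is positive and continuous at $0$. Fatou's lemma gives $\lim_{\delta\downarrow0}m_\delta>0$. \qed

\section{Appendix 1: The profiles near their joint maximum}
\begin{lemma}\label{lem:TV}
On every compact interval, the processes $F_n$ and $G_n$ in \eqref{eq:row} converge in total variation. The increments of the limits are absolutely continuous with respect to standard Brownian motion.
\end{lemma}
\begin{proof}
Work on a larger interval. By Proposition \ref{prop:DL}(3), we may couple the two top curves so that they converge uniformly there. Condition on the second curves $g_n\to g$, and on the linear interpolations $\ell_n\to\ell$ of the end values of the top curves. The top curve is then $\beta+\ell_n$, for a Brownian bridge $\beta$ conditioned on $\{\beta+\ell_n>g_n\}$. The event $\{\beta+\ell>g\}$ has positive probability, and $\min(\beta+\ell-g)\ne0$ a.s.\ \cite{CH14}. So we may condition on this event instead, at a cost $o(1)$. On the smaller interval, $\ell_n-\ell$ agrees with a Cameron--Martin function of norm $o(1)$. Such translations are continuous in total variation for any law absolutely continuous with respect to that of $\beta$.
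\end{proof}

\begin{lemma}\label{lem:brown}
Let $F,G$ be independent processes on $[-R,R]$ whose increments are absolutely continuous with respect to standard Brownian motion, and let $z$ maximise $F+G$. Consider the maximum in \eqref{eq:row}, with $F,G$ in place of $F_n,G_n$ and with $x,y\in[-RN,RN]$. Let $Y^N$ be the number of blocks of $W$ whose resampling lowers it by more than $u$. Then, for every bounded $h$ and every interval $J$,
\[
\EE\bigl[(h(Y^N)-\EE h(Y(u)))\ind_{z\in J}\mid G\bigr]\to0\quad\text{in }L^1\text{ as }N\to\infty.
\]
\end{lemma}
\begin{proof}
By a change of measure and truncation of the density, we may take $F,G$ to be Brownian motions, with a bounded factor $\Psi(F)$ inside the expectation. Then $S=(F+G)/\sqrt2$ and $(F-G)/\sqrt2$ are independent Brownian motions. Given $z$, the two sides of $S(z)-S(z+\cdot)$ are independent Brownian meanders \cite{Den84}. Their laws are absolutely continuous with respect to the three-dimensional Bessel process \cite{Imh84}.

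\emph{Localisation.} Subtract $\sqrt{2N}S(z)$ from the expression being maximised, so that it vanishes at $x=y=Nz$. Let $\varrho=\max(|x-Nz|,|y-Nz|)$. With probability tending to $1$ as $M\to\infty$, uniformly in $N$, the terms involving $S$ are at most $-\varrho^{1/4}$ whenever $\varrho\ge M$. The other terms are at most a tight multiple of $\log(2+\varrho)$, also after any one block is resampled. So we may restrict all the maxima to $\varrho\le M$ for a fixed $M$, and do the same in \eqref{eq:M}.

For a subinterval $J_1$, form this restricted count around the maximiser of $S$ on $J_1$. Apply $h$, average over $W$ and the resampled blocks, and subtract the corresponding mean for \eqref{eq:M}. Call the result $U_{J_1}(F,G)$, and set it to $0$ if the window of radius $M/N$ leaves $J_1$. It depends only on increments in $J_1$.

\emph{Weak convergence.} We claim that $U_{J_1}\to0$ weakly in $L^2$. Condition on the maximiser $z_1$ in $J_1$. The germ $\sigma$-field of the increments at $z_1$ is then trivial, by Blumenthal's law. Reverse martingale convergence has two consequences. First, any fixed test function may be replaced by its conditional mean given $z_1$. Second, the rescaled increments in the window converge in total variation to those in \eqref{eq:M}. Hence $\EE[U_{J_1}\mid z_1]=g(Nz_1)+o(1)$, where $g$ is bounded, $1$-periodic and of mean zero. Since $z_1$ has a density, the claim follows from the Riemann--Lebesgue lemma.

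\emph{Second moment.} Let $F'$ be an independent copy of $F$, and let $z'$ maximise $F'+G$. The second moment of our conditional expectation is
\begin{equation}\label{eq:second}
\EE\bigl[\Psi(F)\Psi(F')\ind_{z,z'\in J}\,U_{[-R,R]}(F,G)\,U_{[-R,R]}(F',G)\bigr]+o(1).
\end{equation}
Almost surely $z\ne z'$. Indeed, by scaling, $(G(z)-G(z+v))/\sqrt v$ is bounded along some sequence $v\downarrow0$ determined by $F,G$. Along that sequence, $(F'(z+v)-F'(z))/\sqrt v$ is a.s.\ unbounded above.

So, for a fine partition of $[-R,R]$, the points $z,z'$ lie inside different intervals $J_1,J_2$ with probability close to $1$. On this event, for large $N$, the last two factors in \eqref{eq:second} equal $U_{J_1}(F,G)\,U_{J_2}(F',G)$. These are bounded, weakly null sequences, measurable with respect to two fixed independent $\sigma$-fields. Testing against product functions shows that their product is weakly null. Hence \eqref{eq:second} tends to $0$.
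\end{proof}

\section{Appendix 2: A barrier estimate}
\begin{lemma}\label{lem:barrier}
Fix $M\ge1$, and consider $k$ consecutive rows, where $n^{1/2}\le k\le n$. With probability at least $\exp(-C_M(n/k)^{3/2})$, every staircase that crosses these rows within distance $Mn^{2/3}$ of the diagonal has centred weight at most $-Mn^{1/3}$ in them.
\end{lemma}
\begin{proof}
We first show that, for some $c>0$ and all large $h$,
\begin{equation}\label{eq:base}
\PP\bigl(K(x,0;y,h)\le-h^{1/3}\text{ for all }x\in[0,ch^{2/3}]\text{ and all }y\bigr)\ge c.
\end{equation}
By ordering, for each $x\in[0,1]$, some maximiser of $\cL_h(x,0;\cdot,1)$ lies between those for $x=0$ and $x=1$. These are tight by Proposition \ref{prop:DL}(2), so we may restrict $y$ to a compact rescaled interval. By Proposition \ref{prop:DL}(4), $\sup_y\cL(0,0;y,1)<-2$ with positive probability. Continuity of $\cL$ and locally uniform convergence now give \eqref{eq:base}.

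Cut the $k$ rows into $q=\lceil C_M(n/k)^{1/2}\rceil$ strips with heights in $[k/2q,2k/q]$. These heights are at least $c_Mn^{1/4}$. In each strip, cover the allowed starting positions by at most $C_M(nq/k)^{2/3}\le C_Mn/k$ intervals as in \eqref{eq:base}. If all the corresponding events occur, every crossing has weight at most $-q(k/2q)^{1/3}\le-Mn^{1/3}$. Weights of staircases are Gaussian with nonnegative covariances. By Slepian's inequality, the probability that all the events occur is at least the product of their probabilities. There are at most $C_M(n/k)^{3/2}$ of them.
\end{proof}

\end{document}
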